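# The Delay Threshold for Chaos in a Single Inertial Neuron Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaos in the delayed inertial neuron $\ddot x=-a\dot x-bx+cf(x-hx(t-\tau))$ was reported from simulations with a nonmonotonic activation function. This paper proves it analytically and locates its onset for sigmoid activation functions. For any odd sigmoid, such as tanh, the neuron is chaotic for some $c$ and $h$ if and only if $(4b-a^2)\tau^2>4\pi^2$, that is, if and only if the delay exceeds half the period of the free damped oscillation. At or below this threshold, every recurrent solution is periodic or constant. For $f(x)=xe^{-x^2/2}$ there is no threshold: apart from a discrete set of delays, chaos occurs for all $a,b,\tau>0$ when $h$ and then $c$ are large.

**Keywords:** chaos, time delay, inertial neuron, topological entropy, Poincaré–Bendixson theorem

## 1 Introduction

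Inertia and time delay are two common sources of complicated behavior in small neural networks. Electronic neurons with inertia were studied in [2], and chaos in an inertial two-neuron system was examined in [3]. In [4], chaos was reported for a first-order delayed neuron with a nonmonotonic activation function. In [1], Li, Chen, Liao and Yu combined the two effects in one neuron. They analyzed its Hopf bifurcation and observed chaos numerically for $f(x)=xe^{-x^2/2}$. A Bogdanov–Takens bifurcation of a delayed inertial neuron was treated in [5]. Related oscillators were investigated in [6] for smooth delayed feedback and in [7–9] for relay feedback. We know of no proof of chaos for the model of [1], with any activation function.

For first-order delay equations, chaos was proved in [10, 11] for specially constructed nonmonotonic nonlinearities. In [12], it was recently proved with computer assistance for the Mackey–Glass equation. In the opposite direction, the Poincaré–Bendixson theorem of Mallet-Paret and Sell [13, 14] excludes chaos in monotone cyclic feedback systems. It applies to the sigmoid neuron when $a^2\ge4b$.

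In this paper, we determine exactly which $a,b,\tau$ admit chaos with a sigmoid activation function. Let $\omega=\sqrt{b-a^2/4}$ if $a^2<4b$, and $\omega=0$ otherwise. We show that chaos is impossible for $\omega\tau\le\pi$, and that it occurs for suitable $c,h$ whenever $\omega\tau>\pi$. In particular, it does not require a nonmonotonic activation function. We also prove chaos for the nonmonotonic function of [1] whenever $\omega\tau$ is not a positive multiple of $\pi$.

The chaotic solutions come from a high-gain limit in which the neuron can rest at its threshold for an arbitrary time. Such loss of uniqueness underlies the nondeterministic chaos of [15]. Continuing orbits from a degenerate limit is the idea of the anti-integrable limit [16], and our fixed point argument is a form of the covering relation method [17]. Large-parameter reductions of delay equations with localized feedback are developed in [18].

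Section 2 introduces the model and excludes chaos for short delays. Sections 3 and 4 construct pulses in the high-gain limit for the two kinds of activation function. Section 5 joins these pulses into chaotic solutions. The examples of [1] are revisited in Section 6, and Section 7 concludes.

## 2 The model and the absence of chaos for short delays

The model of [1] is
$$\ddot x=-a\dot x-bx+cf(x-hx(t-\tau)),\tag{1}$$
with $a,b,c,\tau>0$ and $h\ge0$. We take $f$ bounded and $C^1$, and we do not impose the bound on $c|1-h|$ used in [1] for the local analysis. Two classes of activation functions are considered:

- **(S)** $f$ is odd, $f'>0$, and $f(\pm\infty)=\pm1$.
- **(N)** $f$ is odd, $f'(0)>0$, $f(y)>0$ for $y>0$, $yf(y)\to0$ as $y\to\infty$, and $\int_0^\infty f=1$.

The constants 1 are normalizations that can be absorbed in $c$. The function $\tanh y$ satisfies (S), and $ye^{-y^2/2}$ satisfies (N).

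As in [1], the variable $y=x-hx(t-\tau)$ obeys
$$\ddot y+a\dot y+by=c\,[f(y(t))-hf(y(t-\tau))].\tag{2}$$
Let $K$ solve the *free equation* $\ddot u+a\dot u+bu=0$ with $K(0)=0$ and $\dot K(0)=1$. The bounded solutions of (1) and (2) on $\mathbb R$ correspond one to one, through $x(t)=c\int_0^\infty K(s)f(y(t-s))\,ds$.

Let $\mathcal A$ be the set of these solutions $y$, whose segments form the global attractor. They are uniformly bounded together with two derivatives, so $\mathcal A$ is compact for locally uniform $C^1$ convergence. Time translation is a flow on $\mathcal A$, and we denote its topological entropy by $\operatorname{ent}$. The system is called *chaotic* if $\operatorname{ent}>0$ and it has infinitely many periodic orbits. A solution $y\in\mathcal A$ is *recurrent* if $y(\cdot+t_n)\to y$ for some $t_n\to+\infty$.

For the rest of this section, assume $f'>0$, $h>0$ and $\omega\tau\le\pi$. Take distinct $y,\tilde y\in\mathcal A$ and put
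$$v=y-\tilde y,\qquad \chi(t)=\int_0^1f'(\tilde y(t)+sv(t))\,ds>0,\qquad z=e^{at/2}v.$$
Then
$$\ddot z+q(t)z=-p(t)z(t-\tau),\tag{3}$$
where $p$ and $q$ are bounded and continuous, with
$$q=b-\tfrac14a^2-c\chi(t)<\pi^2/\tau^2,\qquad p=che^{a\tau/2}\chi(t-\tau)>0.$$
The first lemma adapts an argument from [19].

**Lemma 1.** The zeros of $z$ are isolated. If $z(t_0)=\dot z(t_0)=0$, then $z(t)z(t-\tau)<0$ for all $t\ne t_0$ near $t_0$.

**Proof.** Fix any $t_0$, and suppose that $v=\dot v=0$ at all the points $t_0-j\tau$, $j\ge0$. The bounded function
$$F(s)=\sup_{j\ge0}\,(|v|+|\dot v|)(t_0-j\tau+s)$$
then satisfies $F(s)\le C\int_0^sF$ for $s\ge0$. Gronwall's inequality gives $v\equiv0$, a contradiction. Hence there is a least $j$ with $(z,\dot z)(t_0-j\tau)\ne(0,0)$.

We show by induction on $j$ that $z(t)=(A+o(1))(t-t_0)^m$ for some $A\ne0$ and some integer $m\ge0$. This is clear for $j=0$. For $j\ge1$, the induction hypothesis gives $z(t-\tau)=(A'+o(1))(t-t_0)^{m'}$. Solving (3) with zero data at $t_0$ yields
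$$z(t)=-\frac{p(t_0)A'+o(1)}{(m'+1)(m'+2)}\,(t-t_0)^{m'+2}.$$
Both assertions follow. ∎

Let $N(t)$ be the number of sign changes of $z$ in $(t-\tau,t)$, as in [13, 19]. The new point is to read $N$ only on the set
$$\Pi=\{t:\ z(t)z(t-\tau)>0\}.$$

**Lemma 2.** The function $N$ is nonincreasing on $\Pi$. If $z$ has a multiple zero, then $N(s')<N(s)$ for some $s<s'$ in $\Pi$.

**Proof.** Call a component of $\{z\ne0\}$ a nodal interval. We first show that every nodal interval $I$ meets $\Pi$. This is obvious if $|I|>\tau$. If $|I|\le\tau$, multiply (3) by $z$, integrate, and use Wirtinger's inequality:
$$\int_I p(t)z(t)z(t-\tau)\,dt=\int_I(\dot z^2-qz^2)\ge\int_I\Big(\frac{\pi^2}{\tau^2}-q\Big)z^2>0 .$$

The function $N$ is nonincreasing on each nodal interval, and it increases by at most one between adjacent nodal intervals. It is even on $\Pi$. Since every nodal interval meets $\Pi$, it cannot increase along $\Pi$.

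Now let $t_0$ be a multiple zero. Choose $s<t_0<s'$ in $\Pi$, in the two adjacent nodal intervals. By Lemma 1, $N(t_0\pm\delta)$ is odd for small $\delta>0$. Parity then gives
$$N(s)>N(t_0-\delta)\ge N(t_0+\delta)>N(s').\qquad∎$$

These lemmas lead to the first main result.

**Theorem 1.** Let $f'>0$ and $\omega\tau\le\pi$. For all $c>0$ and $h\ge0$, every recurrent solution is periodic or constant, and $\operatorname{ent}=0$.

**Proof.** If $h=0$, then (2) is a damped planar oscillator, whose recurrent solutions are constant. Let $h>0$, and suppose that $y$ is recurrent but neither periodic nor constant.

For $\theta\ne0$, take $v=y(\cdot+\theta)-y\not\equiv0$. Then $v(\cdot+t_n)\to v$. Suppose $v$ has a multiple zero, and take $s<s'$ from Lemma 2. Sign changes persist under small perturbations. For large $n$ we therefore have $s+t_n\in\Pi$ and $N(s+t_n)\ge N(s)>N(s')$. This contradicts Lemma 2, because $s+t_n>s'$.

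Thus no such $v$ has a multiple zero, and the planar curve $t\mapsto(y(t),\dot y(t))$ is injective. Choose $t_0$ with $\dot y(t_0)\ne0$. Take a short closed vertical segment centered at $(y(t_0),\dot y(t_0))$ on which $\dot y\ne0$. The curve crosses it transversally, always in the same direction. By the Jordan curve theorem, successive crossings are strictly monotone along the segment. Recurrence, however, gives later crossings that converge to its center. This is a contradiction.

By Poincaré's recurrence theorem, every ergodic invariant measure is now carried by an equilibrium or a periodic orbit. The variational principle [20] gives $\operatorname{ent}=0$. ∎

**Remark.** For $a^2\ge4b$, Eq. (2) is a monotone cyclic system in the variables $y$ and $\dot y+ay/2$, so this case belongs to the theory of [13, 14]. The new range is $0<\omega\tau\le\pi$.

## 3 Pulses for a sigmoid activation function

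Put $y=ku$, with $k=c/b$ in case (S) and $k=\sqrt{2c}$ in case (N). Eq. (2) becomes
$$\ddot u+a\dot u+bu=g_k(u(t))-hg_k(u(t-\tau)),\tag{4}$$
where $g_k(u)=bf(ku)$ in case (S) and $g_k(u)=\frac k2f(ku)$ in case (N). In this section and the next we construct explicit pulses for the limit $k\to\infty$. Their relation to (4) is proved in Section 5.

Whenever $\omega>0$, we rescale time so that $\omega=1$. Then $a=2\alpha$ and $b=1+\alpha^2$ with $\alpha>0$. Write
$$\lambda=-\alpha+\mathrm i,\qquad\kappa=1-\mathrm i\alpha,\qquad\rho=e^{-\alpha\pi},\qquad P(t)=1-\operatorname{Re}(\kappa e^{\lambda t}).$$
Then $K(t)=e^{-\alpha t}\sin t$, $P(0)=0$ and $\dot P=bK$. Hence
$$P>0\ \text{on}\ [-\pi,\infty)\setminus\{0\},\qquad P(j\pi)=1-(-\rho)^j,\qquad P\ge1-\rho^2\ \text{on}\ [\pi,\infty).\tag{5}$$
We write $P_+$ and $K_+$ for the functions that equal $P$ and $K$ when $t\ge0$ and vanish when $t<0$.

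Consider case (S) with $0<h<1$. In the limit, the output $f(ku)$ equals $\operatorname{sgn}u$ when $u\ne0$. A solution that reaches zero from below with zero velocity can rest there, with the output $-h$ balancing the delayed term.

Suppose it rests on $[-d,0]$, with $0<d<\tau$, and then leaves upward. The right side of (4) takes in turn the values $b(1+h)$, $b(1+h^2)$ and $b(1-h)$, switching at $\tau-d$ and $\tau$. As long as it stays positive, the solution is the *pulse*
$$U_d(t)=(1+h)\,[P_+(t)-\gamma P_+(t-\tau+d)-hP_+(t-\tau)],\qquad\gamma=\frac{h(1-h)}{1+h}.\tag{6}$$
We need two rest times $d$ for which the pulse returns to zero with zero velocity.

**Lemma 3.** Let $\tau>\pi$. There is a nonempty open interval $H\subset(0,1)$ with the following property. For each $h\in H$ there are distinct $d_1,d_2\in(0,\tau)$ and times $T_1,T_2>\tau$, with $d_i+T_i<3\tau$, such that:

1. $U_{d_i}>0$ on $(0,T_i)$, and $U_{d_i}(T_i)=\dot U_{d_i}(T_i)=0$;
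2. the local minimum value of $U_d$ near $T_i$ changes sign at $d=d_i$.

**Proof.** Write $W=U_d/(1+h)$ and $\eta=1-h-\gamma=(1-h)/(1+h)$.

*Step 1: a pulse that touches zero.* Let $j=1$ if $\sin\tau<0$, and $j=2$ otherwise. Since $\tau>\pi$, we have $\tau\ge j\pi$. Let $h_-=e^{-\alpha\tau}$ if $\tau\in2\pi\mathbb Z$, and $h_-=0$ otherwise. For $h_-<h\le1$ we can write
$$e^{\lambda\tau}-h=Be^{\lambda D},\qquad0<D\le\pi,\qquad(-1)^jB>0,$$
with $B$ and $D$ real and analytic in $h$. Moreover $D<\pi$ if $j=1$.

Take $d=D$, and put $L=\tau-D>0$ and $T=L+j\pi>\tau$. For $t\ge\tau$, formula (6) gives
$$W(t)=\eta-(B-\gamma)\,(1-P(t-L)).\tag{7}$$
Thus $T$ is a critical point of $W$, with value
$$\mu(h)=\eta-(B-\gamma)(-\rho)^j .$$
We have $\mu(1)=-|B|\rho^j<0$. If $h_-=0$, then $|B|\to e^{-\alpha L}<1$ as $h\downarrow0$, so $\mu$ has a positive limit. If $h_->0$, then $B\to0$ as $h\downarrow h_-$, and $\mu$ tends to $\eta+\gamma\rho^2>0$. Hence the analytic function $\mu$ changes sign at some $h_*\in(h_-,1)$.

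*Step 2: positivity.* Let $h=h_*$. Then $\eta=(B-\gamma)(-\rho)^j$, so $B-\gamma$ has the sign of $B$. The right side of (7) equals $\eta P(t-T)$. Therefore
$$W=\begin{cases}P(t),&0\le t\le L,\\ P(t)-\gamma P(t-L)=\eta P(t-T)+hP(t-\tau),&L\le t\le\tau,\\ \eta P(t-T),&t\ge\tau.\end{cases}$$
If $j=1$, then (5) shows at once that $W>0$ on $(0,T)$.

If $j=2$, then $L\ge\pi$, and on $[L,\tau]$ we have the two bounds
$$W\ge1-\rho^2-\gamma P(t-L),\qquad W\ge\eta P(t-T)=(B-\gamma)\,[P(t-L)-(1-\rho^2)].$$
Since $\gamma<1$ and $B-\gamma>0$, at least one of them is positive. The function $W$ then increases on $[\tau,T-\pi]$, and it is positive on $[T-\pi,T)$ by (5). Again $W>0$ on $(0,T)$.

*Step 3: splitting.* The minimum at $T$ is nondegenerate. For $(d,h)$ near $(D(h_*),h_*)$, it continues to a minimum of $W$ at a time $T(d,h)>\tau$, with value $m(d,h)$. By Step 2, and since $W=P$ near $t=0$, we have $W>0$ on $(0,T(d,h))$ whenever $m(d,h)=0$.

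We have $m(D(h),h)=\mu(h)$ and
$$m_d=-\gamma\dot P\big(T(d,h)-\tau+d\big),$$
which vanishes at $d=D(h)$. At that point, implicit differentiation of $\dot W=0$ and (7) give $T_d=\gamma/(B-\gamma)$. Hence
$$m_{dd}=-\gamma b(-\rho)^j\,\frac{B}{B-\gamma}\ne0 .\tag{8}$$
For $h$ near $h_*$, on the side where $\mu\,m_{dd}<0$, the function $m(\cdot,h)$ therefore has two simple zeros $d_1,d_2$ near $D$. Finally, $d_i+T_i$ is close to $\tau+j\pi\le2\tau$. ∎

## 4 Pulses for a nonmonotonic activation function

In case (N), $g_k(u)\to0$ uniformly for $u$ bounded away from zero. Put $V_k(u)=\int_{k|u|}^\infty f$, so that $V_k'=-2g_k$. This is a thin potential barrier of height one at $u=0$. We first describe its effect when the delayed term is small.

**Lemma 4.** Let $k\to\infty$, and let $u_k$ solve $\ddot u+a\dot u+bu=g_k(u)+o(1)$ on a compact interval, with uniform $o(1)$. Suppose that the initial data converge and that the limiting initial position is nonzero. Then $\dot u_k$ is bounded, and a subsequence of $u_k$ converges uniformly to a function $u$ that solves the free equation wherever $u\ne0$. When $u$ reaches zero with speed $v$:

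1. if $v<1$, it is *reflected* with speed $v$;
2. if $v>1$, it is *transmitted* with unchanged velocity;
3. if $v=1$, it *rests* for a time $\ge0$ and, if it leaves, does so with speed 1 to either side.

Call the reflections, the transmissions and the end points of rests *events*. Away from events, $\dot u_k\to\dot u$ and $g_k(u_k)\to0$ locally uniformly.

**Proof.** The energy $E_k=\dot u_k^2+bu_k^2+V_k(u_k)$ satisfies $\dot E_k=-2a\dot u_k^2+o(1)\dot u_k$. Hence $u_k$ and $E_k$ are bounded and equi-Lipschitz, and along a subsequence they converge uniformly to $u$ and $E$. Where $u\ne0$, the convergence is $C^1$, the motion is free, and $E=\dot u^2+bu^2$.

A free arc joining two zeros has length $\pi/\omega$, and there is no such arc if $\omega=0$. So the zero set of $u$ consists of finitely many points and intervals. Each is reached with a speed $v>0$, and $E=v^2$ on arrival.

Suppose $u=0$ on a nondegenerate interval. Multiplying the equation by $u_k$ and integrating over it gives
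$$\int\big(\dot u_k^2+u_kg_k(u_k)\big)\to0 .$$
Both terms are nonnegative. Thus $E$ is constant there, and at suitable times $\dot u_k\to0$ and $y_kf(y_k)\to0$, where $y_k=ku_k$. At those times $V_k(u_k)\to v^2>0$, so $y_k$ is bounded. It follows that $y_k\to0$ and $v=1$.

In all cases, continuity of $E$ shows that the departure speed is $v$. If $v<1$, then $E_k<V_k(0)$ near the contact, so $u_k$ does not vanish there. If $v>1$, then $\dot u_k$ does not vanish there. This proves the three rules.

It remains to treat the interior of a rest, where $\dot u_k^2=1-V_k(u_k)+o(1)$. If $|y_k|\ge\delta>0$ at some time, then $|u_k|$ grows at a rate bounded below in one of the two time directions, up to the end of the rest. This contradicts $u_k\to0$, unless that time tends to an end point. Hence $y_k\to0$ and $\dot u_k\to0$ locally uniformly in the interior.

On a compact subinterval of the interior we then have
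$$\ddot u_k+a\dot u_k=q_k(t)u_k+o(1),\qquad q_k=\tfrac12k^2\,(f'(0)+o(1)).$$
Apply the maximum principle on this subinterval. As a barrier, use a constant of size $o(k^{-2})$ plus a multiple of $\cosh(\delta k(t-t_*))$, where $t_*$ is the midpoint and $\delta>0$ is small. This gives $u_k=o(k^{-2})$ on smaller intervals, so $g_k(u_k)\to0$ there. ∎

The delay adds one more rule. An event with velocity jump $\Delta$ has an *echo* at time $\tau$ later, where the velocity jumps by $-h\Delta$. For a transmission, $\Delta=0$.

Fix a sign $\sigma$. Consider a motion that arrives from the side $\sigma$ with speed 1, rests on $[-d,0]$, and leaves upward. Its velocity jumps are $\sigma$ at $-d$ and $1$ at $0$, and we assume that there are no others at events in $[-\tau,0]$. The *pulse* $U_d$ is its continuation by the rules above.

**Lemma 5.** Suppose that $\omega\tau$ is not a positive multiple of $\pi$. For all sufficiently large $h$ there are a sign $\sigma$, distinct $d_1,d_2\in(0,\tau)$ and times $T_1,T_2>\tau$ such that:

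1. $U_{d_i}$ has only reflections and transmissions in $(0,T_i)$, and reaches zero with speed 1 at $T_i$;
2. for $d$ near $d_i$, the corresponding arrival speed minus 1 changes sign at $d=d_i$;
3. when these two pulses are concatenated in any order, each preceded by its rest, no echo falls on a zero.

**Proof.** *The case $\omega=0$.* Take $\sigma=-1$. The first arc of the pulse is
$$K_+(t)+hK_+(t-\tau+d)-hK_+(t-\tau).$$
It is positive on $(0,\tau]$ and free afterwards, so it has at most one positive zero. Let $v(d)$ be the speed at this zero, with $v(d)=0$ if there is none. The function $v$ is analytic where it is positive. It is continuous, because a zero that escapes to infinity has speed tending to zero.

Clearly $v(0)=0$. Also $v(\tau/2)\to\infty$ as $h\to\infty$, since $K(s+\tau/2)-K(s)$ has a simple positive zero.

After a reflection with speed $v$ at time 0, the next arc is $v[K_+(t)-2hK_+(t-\tau)]$. For large $h$ it returns to zero after a time greater than $\tau$, with speed $\Lambda v$, where $\Lambda\sim2h$. Choose $d_1$ and $d_2$ in $(0,\tau/2)$ at which $v-1$ and $\Lambda v-1$, respectively, change sign. Every arc is longer than $\tau$ and every rest is shorter, so assertion 3 holds.

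*The case $\omega=1$.* Write $\tau=M\pi+r$ with $M\ge0$ an integer and $0<r<\pi$. Take $\sigma=(-1)^{M+1}$ and $0<d<r$. On $[0,\tau-d]$ we have $U_d=|K|$, with reflections at the times $l\pi$, $1\le l\le M$, and jumps $2\rho^l$.

Put $s=t-\tau$, and note that $\rho^lK(s-l\pi)=(-1)^lK(s)$. As long as all later zeros are transmissions,
$$(-1)^MU_d=\operatorname{Im}(Z_je^{\lambda s}),\qquad Z_j=e^{\lambda\tau}+h(e^{\lambda d}+j).\tag{9}$$
Here $j=0$ for $-d\le s\le0$. For $l\pi\le s\le(l+1)\pi$ with $0\le l<M$, we have $j=(-1)^{M-l+1}$. For $s\ge M\pi$, we have $j=-1$. The zeros on each piece satisfy $s\equiv-\arg Z_j \pmod\pi$, and the speed there is $|Z_j|e^{-\alpha s}$.

The nine differences $\arg(e^{\lambda d}+j)-\arg(e^{\lambda d}+j')$ extend analytically to $d=0$ from the right. If $j=j'$, or if neither index is $-1$, the difference vanishes at $d=0$. Up to sign, the others are
$$\arg\lambda-\tfrac12d+O(d^2)\qquad\text{and}\qquad\arg\lambda+\tfrac16\alpha d^2+O(d^4),$$
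which are not constant. Hence, for some $d_+\in(0,r)$, none of the nine is congruent to $\tau$ modulo $\pi$ on $(0,d_+]$.

The function $\operatorname{Re}[\kappa\log(e^{\lambda d}-1)]$ tends to $-\infty$ as $d\downarrow0$. Choose $d_->0$ so that it increases by more than $3\alpha\pi$ between $d_-$ and $d_+$.

Now let $h\to\infty$. Uniformly on $[d_-,d_+]$ we have $Z_j/h\to e^{\lambda d}+j$, so all zeros with $s\le M\pi$ in (9) are transmissions. The speeds on the last piece are $\exp(A(d)-l\alpha\pi)$ for successive integers $l$, where
$$A(d)=\operatorname{Re}(\kappa\log Z_{-1}).$$
For large $h$, the analytic function $A$ crosses two different multiples of $\alpha\pi$. This defines $d_1,d_2$ and $T_1,T_2$. The earlier zeros on the last piece have speeds $\rho^{-1},\rho^{-2},\dots$, so they too are transmissions. Moreover $T_i\to\infty$ with $h$, and we take $h$ so large that $T_i>4\tau+\pi$.

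It remains to check assertion 3. There are three kinds of coincidence to exclude.

- The transmissions that precede the rest $[-d,0]$ by less than $\tau$ occur at the times $-d-l\pi$. Their echoes lie in $r-d+\pi\mathbb Z$ and come before $\tau-d$. This set misses both $[-d,0]$ and the reflections.
- The echoes with nonzero jump occur at $s=-d$ and at $s=l\pi$, $0\le l\le M$. There $|U_d|$ equals $|K(\tau-d)|$ and $\rho^l|K(\tau)+hK(d)|$, which are nonzero for large $h$.
- No two zeros described by (9) are $\tau$ apart, by the choice of $d_+$. ∎

## 5 Chaotic behavior

Fix $h$ as in Lemma 3 or Lemma 5. In case (S), put $\sigma=-1$, and call the end points of rests events, with echoes at time $\tau$ later.

Let $\sigma_i$ be the sign of $U_{d_i}$ just before $T_i$. Both pulses begin with the same arc $\Gamma_+(t)$, and pulse $i$ ends with the arc $\sigma_i\Gamma_-(t-T_i)$, where
$$(\Gamma_-,\Gamma_+)=\big((1-h)P,\ (1+h)P\big)\ \text{ in case (S)},\qquad(\Gamma_-,\Gamma_+)=(-K,\ K)\ \text{ in case (N)}.$$
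Put $\Theta_i=d_i+T_i$. Let $Y_i(t)=U_{d_i}(t-d_i)$ for $d_i\le t\le\Theta_i$, and $Y_i(t)=0$ otherwise. Our aim is to realize every concatenation of $Y_1$ and $Y_2$, up to signs and small errors.

**The section.** Choose $\ell>0$ much smaller than all distances between distinct events and echoes. We also require that $\Gamma_+$ increase on $[0,3\ell]$ and that $\Gamma_-$ decrease on $[-3\ell,0]$. We start solutions of (4) at time $-\ell$, with
$$u(-\ell)=\Gamma_-(-\ell),\qquad\dot u(-\ell)=\dot\Gamma_-(-\ell)+\nu,$$
and with a function $w\in C[-\ell-\tau,-\ell]$ in place of the past values of $g_k(u)$.

For $d$ near $d_i$, the function $\sigma_iU_d$ crosses the level $\Gamma_-(-\ell)$ near time $T_i-\ell$. Write its velocity there as $\dot\Gamma_-(-\ell)+\hat\nu(d)$. Orbits of a planar autonomous system do not cross. Hence $\hat\nu>0$ corresponds to a positive minimum in case (S), and to an arrival speed below 1 in case (N). By Lemmas 3 and 5, $\hat\nu$ changes sign at $d_i$.

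**The admissible pasts.** Let $\bar w=b$ in case (S) and $\bar w=0$ in case (N). In case (N) with $\omega=1$, let $\mathcal O$ be the union of the intervals $(-l\pi-\ell,-l\pi+\ell)$, $1\le l\le M$. Otherwise let $\mathcal O$ be empty. With $I_w(t)=\int_{-\ell-\tau}^tw$, define
$$\|w\|_\circ=\sup_{t\notin\mathcal O}\big(|w(t)|+|I_w(t)|\big)+\int_{-\ell-\tau}^{-\ell}|I_w| .$$
We single out *regular* histories, using a small fixed $\beta>0$.

- In case (S), and in case (N) with $\omega=0$, a history is regular if $u\ge\beta$ on $[-\ell-\tau,-\ell]$. Here $2\beta$ is a lower bound for $|U_{d_i}|$ on $[T_i-\ell-\tau,T_i-\ell]$.
- In case (N) with $\omega=1$, a history is regular if it solves (4) on $[-\ell-\tau,-\ell]$, satisfies $|u-\Gamma_-|\le\beta$ on $[-\ell-2\tau,-\ell]$, and satisfies $|\dot u-\dot\Gamma_-|\le\beta$ at the left end of each component of $\mathcal O$.

Let $\delta_k$ be the supremum of $\|g_k(u)-\bar w\|_\circ$ over regular histories, and zero if there are none. Then $\delta_k\to0$. This is immediate for the first kind.

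For the second kind, $u(t)$ is bounded away from zero off $\mathcal O$, and $u(t-\tau)$ is bounded away from zero on $\mathcal O$. By Lemma 4, each component of $\mathcal O$ carries one transmission. There the primitive of $g_k(u)$ equals $\dot u+au+b\int u$, up to a constant and $o(1)$. It therefore tends to zero in $L^1$ and at the right end of the component, as required.

The admissible pasts form the closed, bounded, convex set
$$\mathcal W_k=\{w:\ \|w-\bar w\|_\circ\le\delta_k,\ \|w\|_\infty\le\sup|g_k|\}.$$

Next choose short disjoint closed intervals $J_i$ around $d_i$, with $\hat\nu$ of opposite signs at the two ends of each. Then choose a small $\nu_0>0$, less than $|\hat\nu|$ at all four ends. On
$$X_k=[-\nu_0,\nu_0]\times(J_1\cup J_2)\times\mathcal W_k$$
define the continuous function
$$G(\nu,d,w)=\max_{0\le t\le d+\ell}\sigma u(t)-\Gamma_+(\ell),$$
where $u$ is the solution with data $(\nu,w)$. The next lemma shows that $G=0$ selects a rest of length $d$, followed by a departure to the side $\sigma$.

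**Lemma 6.** Let $k\to\infty$, and let $(\nu_k,d^k,w_k)\in X_k$ with $(\nu_k,d^k)\to(\nu,d)$ and $d\in J_i$. Denote the corresponding solutions by $u_k$.

1. If $\nu\ne0$, then $G(\nu_k,d^k,w_k)$ has the sign of $\sigma\nu$ for large $k$.
2. If $G(\nu_k,d^k,w_k)=0$ for all $k$, then $u_k$ converges uniformly to $\Gamma_-$ on $[-\ell,0]$, and to $\sigma U_d(\cdot-d)$ on $[0,d+T_i-\ell/2]$. The derivatives converge locally uniformly away from events and echoes.

**Proof.** It suffices to identify the limit $u$ of any convergent subsequence. On the window $[-\ell,d+\ell]$, the delayed output tends uniformly to $\bar w$.

*Case (S).* The right side of (4) is bounded. Along a subsequence, $u_k\to u$ in $C^1$ and $f(ku_k)\to\varphi$ weak-$*$ in $L^\infty$, with $\varphi=\operatorname{sgn}u$ where $u\ne0$. On the window,
$$\ddot u+a\dot u+bu=b(\varphi-h).$$

If $\nu>0$, then $u$ has a positive minimum near $t=0$ and stays positive on the window. Hence $G<0$ in the limit.

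If $\nu<0$, then $u$ crosses zero transversally at a time $t_1$ near 0. Afterwards $-u\ge\Gamma_+(t-t_1)$ for $t-t_1\le3\ell$. Hence $G>0$ in the limit.

If $\nu=0$, then $u=\Gamma_-$ up to time 0. The function
$$\tfrac12\dot u^2+b\big(\tfrac12u^2-|u|+hu\big)$$
vanishes at $t=0$, has derivative $-a\dot u^2$ almost everywhere, and is nonnegative at zeros of $u$. So the zeros of $u$ in the window form an interval $[0,t^*]$. After $t^*$, the solution is $(1-h)P(t-t^*)$ or $-\Gamma_+(t-t^*)$.

The condition $G=0$ forces the second alternative and $t^*=d$. The equation then gives $\varphi=h$ on $(0,d)$, while $\varphi=1$ before time 0. Thus $-u(d+\cdot)$ solves the linear problem that defines (6), as long as it is positive. By Lemma 3, this holds throughout the stated interval.

*Case (N).* Lemma 4 applies on the window. If $\nu\ne0$, then $u$ reaches zero at a time $t_1$ near 0, with a speed $v\ne1$ near 1. It is reflected if $\nu>0$ and transmitted if $\nu<0$, so it continues as $(\operatorname{sgn}\nu)\,vK(t-t_1)$. This arc has no further zero in the window, and $vK(2\ell)>K(\ell)$. Assertion 1 follows.

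If $\nu=0$, then $u$ rests until some time $t^*$ and continues as $\pm K(t-t^*)$. The condition $G=0$ forces the sign $\sigma$ and $t^*=d$.

By assertion 3 of Lemma 5, the remaining time can be cut into finitely many intervals, each shorter than $\tau$ and of one of two types:

- the interval contains no echo and misses $\overline{\mathcal O}+\tau$;
- the proposed limit has no zero on the interval.

The cut points can be chosen to satisfy both conditions. We proceed inductively over the intervals.

On an interval of the first type, the delayed term tends uniformly to zero, so Lemma 4 gives the convergence. Integrating the equation shows more. The primitive of $g_k(u_k)$ converges boundedly, away from events, to a step function with the same jumps as $\dot u$.

On an interval of the second type, starting at $t_0$, put $I_k(t)=\int_{t_0}^tg_k(u_k(s-\tau))\,ds$. By the previous steps and the definition of $\mathcal W_k$, $I_k$ converges to the prescribed step function. The convergence holds in $L^1$, and locally uniformly away from the echoes and $\overline{\mathcal O}+\tau$. Variation of constants and one integration by parts give
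$$u_k(t)=u_k^{\rm free}(t)+\int_{t_0}^tK(t-s)g_k(u_k(s))\,ds-h\int_{t_0}^t\dot K(t-s)I_k(s)\,ds,$$
where $u_k^{\rm free}$ is the free solution with the same data at $t_0$. The middle term tends to zero as long as $u_k$ stays away from zero. The other two terms converge uniformly to the proposed limit, which has no zero. Hence $u_k$ converges on the whole interval. Differentiating the formula gives the convergence of $\dot u_k$. ∎

We shall use two classical results. Dugundji's theorem [21] states that a continuous map from a closed subset of a metric space to a Banach space extends continuously, with values in the convex hull of its range. Tychonoff's theorem states that a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

**Lemma 7.** Let $\varepsilon>0$, and let $k$ be sufficiently large. For every sequence $(s_n)\in\{1,2\}^{\mathbb Z}$ there are a bounded solution $u$ of (4) on $\mathbb R$, times $t_n$ and signs $\varsigma_n$ such that
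$$|t_{n+1}-t_n-\Theta_{s_n}|\le\varepsilon,\qquad|u(t)-\varsigma_nY_{s_n}(t-t_n)|\le\varepsilon\quad\text{for }t_n\le t\le t_{n+1}.$$
If $(s_n)$ is periodic, then $u$ can be chosen periodic.

**Proof.** Take the intervals $J_i$ short, depending on $\varepsilon$ and $\beta$. Let $\Sigma=\{G=0\}\subset X_k$. The sequential statements of Lemma 6 yield the following facts, uniformly for large $k$.

First, $\sigma G>0$ when $\nu=\nu_0$, and $\sigma G<0$ when $\nu=-\nu_0$.

Second, take a point of $\Sigma$ with $d\in J_i$. There is a unique $\theta$ near $\Theta_i$ such that $\tilde u=\sigma\sigma_iu(\cdot+\theta)$ satisfies $\tilde u(-\ell)=\Gamma_-(-\ell)$. This crossing is transversal, and the history of $\tilde u$ is regular. Hence the new data
$$\nu'=\dot{\tilde u}(-\ell)-\dot\Gamma_-(-\ell),\qquad w'=g_k(\tilde u)\big|_{[-\ell-\tau,-\ell]}$$
are continuous on $\Sigma$, and $w'\in\mathcal W_k$.

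Third, $\nu'-\hat\nu(d)\to0$ uniformly on $\Sigma$. In particular, on $\Sigma$ we have $\nu'>\nu_0$ at one end of $J_i$ and $\nu'<-\nu_0$ at the other.

Fix such a $k$. By the Arzelà–Ascoli theorem, the closed convex hull $\mathcal K\subset\mathcal W_k$ of $w'(\Sigma)$ is compact. Extend $\nu'$ and $w'$ continuously to $X_k$, with $w'$ taking values in $\mathcal K$. Let $\iota_i$ be the sign of $\hat\nu$ at the right end of $J_i$.

On the compact convex set $\prod_n\big([-\nu_0,\nu_0]\times J_{s_n}\times\mathcal K\big)$, with coordinates $\xi_n=(\nu^n,d^n,w^n)$, consider the continuous map
$$\nu^n\mapsto\big[\nu^n-\sigma G(\xi_n)\big],\qquad d^n\mapsto\big[d^n-\iota_{s_n}(\nu'(\xi_n)-\nu^{n+1})\big],\qquad w^{n+1}\mapsto w'(\xi_n).$$
The brackets denote the nearest point of the relevant interval. This map has a fixed point.

By the first fact, $\nu^n$ cannot be an end point there, so $G(\xi_n)=0$ and $\xi_n\in\Sigma$. By the third fact, $d^n$ cannot be an end point either, so $\nu'(\xi_n)=\nu^{n+1}$. Thus the final data of each segment are the initial data of the next.

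Since $g_k$ is odd, the segments join, with suitable signs, into a bounded solution of (4). The estimates follow from assertion 2 of Lemma 6. For a periodic sequence, index the product by a finite cyclic group. The resulting solution repeats up to sign, and is therefore periodic. ∎

It remains to read the symbols off a solution. Let $\zeta>0$ be less than one tenth of each of $d_1$, $d_2$ and $|d_1-d_2|$. Let it also be less than one tenth of every distance between distinct components of the zero set of $Y_i$ in $[0,\Theta_i]$.

For small $\varepsilon$, a solution from Lemma 7 satisfies $|u|\le\varepsilon$ on each interval $R_n=[t_n,t_n+d_{s_n}]$. Conversely, every interval of length at least $\min(d_1,d_2)$ on which $|u|\le2\varepsilon$ lies in the $\zeta$-neighborhood of some $R_n$.

Put $\Theta=\max(\Theta_1,\Theta_2)+\varepsilon$. Suppose that two such solutions, both with $t_0=0$, differ by at most $\varepsilon$ on $[0,(N+1)\Theta]$. Then their intervals $R_0,\dots,R_{N-1}$ correspond in order, and corresponding lengths differ by at most $2\zeta$. So their symbols $s_0,\dots,s_{N-1}$ agree.

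Hence there are $2^N$ solutions that are $\varepsilon$-separated over this time interval, and
$$\operatorname{ent}\ge(\log2)/\Theta.$$
For the same reason, periodic sequences that are not shifts of each other give distinct periodic orbits.

Combining this with Theorem 1 and Lemmas 3 and 5, and returning to the original time, we obtain the remaining main results.

**Theorem 2.** Let $f$ satisfy (S), and let $a,b,\tau>0$. System (1) is chaotic for some $c>0$ and $h\ge0$ if and only if
$$(4b-a^2)\,\tau^2>4\pi^2 .$$
When this holds, there is a nonempty open interval $H\subset(0,1)$ such that, for each $h\in H$ and all sufficiently large $c$, the system is chaotic with $\operatorname{ent}\ge(\log2)/(3\tau)$. When it fails, $\operatorname{ent}=0$ for all $c$ and $h$.

**Theorem 3.** Let $f$ satisfy (N), for example $f(x)=xe^{-x^2/2}$. Let $a,b,\tau>0$, with $\omega\tau$ not a positive multiple of $\pi$. There is an $h_0$ such that, for each $h>h_0$ and all sufficiently large $c$, system (1) is chaotic.

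**Remark.** Theorem 3 includes arbitrarily short delays and arbitrarily strong damping. The hypothesis $f'>0$ in Theorem 1 therefore cannot be dropped.

## 6 Two examples

The first example of [1] has $f=\tanh$, $a=1$, $b=1.1$ and $\tau=1$. Here $\omega=\sqrt{0.85}$, and the threshold delay is $\pi/\omega\approx3.41$. By Theorem 1, the limit cycle found in [1] cannot give way to chaos, however $c$ and $h$ are changed. By Theorem 2, the same neuron can be chaotic for every delay above the threshold.

For $\tau=2\pi/\omega$, the construction is explicit. In Lemma 3 we have $j=2$, $D=\pi$ and $B=(h-\rho^2)/\rho$, where $\rho=e^{-a\pi/(2\omega)}$. Hence
$$\mu(h)=-\frac{1+\rho}{1+h}\Big[\rho h^2+(1-\rho^2)h-(1-\rho+\rho^2)\Big].$$
By (8), $m_{dd}<0$. So $H$ lies immediately to the left of the positive root $h_*$ of this quadratic. For $a=1$ and $b=1.1$, this gives $\rho\approx0.182$ and $h_*\approx0.769$.

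The second example of [1] has $f(x)=xe^{-x^2/2}$, $a=0.8$, $b=1$ and $\tau=5$. Then $\omega\tau=5\sqrt{0.84}$ lies strictly between $\pi$ and $2\pi$. Theorem 3 proves chaos for these values of $a,b,\tau$, for all large $h$ and correspondingly large $c$.

## 7 Conclusions

A single inertial neuron with an odd sigmoid activation function admits chaos exactly when its delay exceeds half the period of its free oscillation. At or below this threshold, a count of sign changes forces every recurrent solution to be periodic or constant. Above it, two pulses can be concatenated in any order. With the nonmonotonic activation function of [1], chaos occurs on both sides of the threshold.

The lower bounds on $c$ come from compactness and are not explicit, so the particular value $c=5$ simulated in [1] is not covered. We have not shown that the chaotic sets are attracting. The delays $\tau=n\pi/\omega$, $n=1,2,\dots$, remain open for the nonmonotonic class.
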